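\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Condensation and superfluidity of bosons in porous glass}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that an extended Bose condensate implies superfluidity in the three-dimensional phase (rotor) model of helium in a random porous medium. The glass is built from independent local variables and may have any porosity. Closed pores and arbitrarily weak links are allowed. In the classical model, a nonzero condensate fraction at one temperature gives a nonzero disorder-averaged superfluid density at every lower temperature, uniformly in the sample size. Hence $T_{\rm BEC}\le T_c$. With quantum fluctuations, the same holds at each $T>0$ as the Josephson coupling is increased. Within this model, the condensate inferred from neutron scattering between $T_c$ and the bulk $T_\lambda$ in Vycor can only be a localized one. The proof rests on a bound showing that weakening $k$ bonds cannot reduce a phase correlation of order one below $\exp(-C\sqrt{k}\ln k)$.
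\end{abstract}

\maketitle

Helium in porous glass offers a direct test of whether disorder can separate Bose-Einstein condensation (BEC) from superfluidity. The same question arises in granular superconductors and Josephson arrays. Glyde {\it et al.}~\cite{glyde} found that the phonon-roton (p-r) peak of $^4$He in Vycor survives above the superfluid transition at $T_c=1.952$~K. If the peak signals a condensate~\cite{GG}, then a condensate, extended or localized, exists between $T_c$ and the bulk $T_\lambda=2.172$~K. Later neutron and heat capacity measurements in other media have been read as evidence for localized BEC~\cite{bossy,yamamoto}. That reading presumes that an extended condensate would carry superflow, which is not true in general. Disorder can push the superfluid fraction below the condensate fraction~\cite{huang}. It can remove superflow while BEC survives in a one-dimensional Gross-Pitaevskii limit~\cite{konenberg}. Randomly layered systems are predicted to order without any stiffness across the layers~\cite{layered}. For short-range disorder in three dimensions, the closest rigorous results that we know are the existence of low-temperature order in the diluted XY model~\cite{DG} and comparisons of its correlations at different dilutions~\cite{pei}. In this Letter, we prove that the phase model of a porous medium is superfluid throughout its condensed phase. No assumption of weak disorder or low temperature is made.

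The sample is a periodic cubic lattice of side $L\ge3$ with $V=L^3$ sites. Each site carries a phase $\theta_x$, and
\begin{equation}
H=-\frac U2\sum_x\frac{\partial^2}{\partial\theta_x^2}
-E_J\sum_{e=xy}J_e\cos(\theta_x-\theta_y),
\label{H}
\end{equation}
where $e$ runs over nearest-neighbor bonds. This is the Josephson array model used for helium in nanoporous glass~\cite{eggel}. The case $U=0$ is the classical XY model, the standard description of helium near its transition. We set $k_B=1$ and $\kappa=E_J/T$.

The glass is described by independent, identically distributed variables $\xi_z$, one per site. Each $J_e\in[0,1]$ is a function, the same up to translation, of the variables in a neighborhood ${\cal N}_e$ of $e$. Each neighborhood has at most $r$ sites, and each site lies in at most $r$ neighborhoods. One value of $\xi_z$, called {\it clear}, has probability $p>0$. We assume that clearing a variable never lowers any $J_e$, and that $J_e=1$ when all of ${\cal N}_e$ is clear. This covers site and bond dilution, and overlapping glass grains of any bounded shape with weakened couplings at their walls. It also covers spongelike media obtained by smoothing binary noise with a positive kernel of finite range and cutting at a threshold.

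The normalized one-body density matrix is $g(x,y)=\langle\cos(\theta_x-\theta_y)\rangle$. To define superflow, insert a phase shift $\alpha$ in every bond along one axis. The free energy divided by $T$ then rises by $\frac12\Upsilon\alpha^2+O(\alpha^4)$. With ${\mathbb E}$ the average over the glass, the condensate fraction~\cite{PO} and the superfluid density~\cite{FBJ} are
\begin{equation}
n_0=V^{-2}\,{\mathbb E}\sum_{x,y}g(x,y),\qquad \rho_S=V^{-1}\,{\mathbb E}\,\Upsilon .
\end{equation}
Here $\rho_S$ is in units of $m^2T/\hbar^2a$, with $m$ the atomic mass and $a$ the lattice spacing. Our result is the following. {\it Fix $U/T\ge0$, $0<\kappa<\kappa'$ and $\nu>0$. There is a constant $c>0$, depending only on these numbers and on $p$ and $r$, such that for every $L$}
\begin{equation}
n_0(\kappa)\ge\nu\quad\Longrightarrow\quad\rho_S(\kappa')\ge c .
\label{main}
\end{equation}

The proof has three steps. We first bound the growth of $\Upsilon$ by the conductance of a network built from $g$. We then show that, in a slightly improved medium, very small values of $g$ are too rare to block this network. Finally, we show that raising $\kappa$ to $\kappa'$ gives at least as much stiffness as the improvement. We take $U=0$ first and return to $U>0$ afterwards.

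Two known facts are needed. They hold on any finite graph with weight $\exp[\sum_eK_e\cos(\theta_x-\theta_y)+\sum_xh_x\cos\theta_x]$ and $K_e,h_x\ge0$. (i) Cosines of integer combinations of the phases have nonnegative means and nonnegative covariances~\cite{ginibre}. In particular, $g$ is nondecreasing in every $K_e$. (ii) The transverse correlation $\langle\sin\theta_x\sin\theta_y\rangle$ is nonnegative and is nonincreasing in every field $h_w$~\cite{dunlop}. In zero field we may fix $\theta_u=0$, and (i) and (ii) give the familiar inequality $g(x,y)\ge\langle\cos\theta_x\cos\theta_y\rangle\ge g(x,u)g(u,y)$. Thus
\begin{equation}
t(x,y)\equiv-\ln g(x,y)\le t(x,u)+t(u,y),
\label{tri}
\end{equation}
and $t$ is a distance. If all $K_e\ge\epsilon>0$, comparison with a single bond gives $t\le b\equiv\ln[I_0(\epsilon)/I_1(\epsilon)]$ for neighboring sites, where $I_n$ are modified Bessel functions.

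We begin with the response to a twist, on any finite graph in zero field. Let $Z(A)$ be the partition function with bond terms $K_e\cos(\theta_x-\theta_y-A_{xy})$, and let $F(A)=\ln[Z(0)/Z(A)]$. Following Refs.~\cite{ginibre,MMP}, take independent copies $\theta=\phi-\psi$ without shifts and $\theta'=\phi+\psi$ with shifts. Write $c_e(\phi)$ and $s_e(\phi)$ for the cosine and sine of $\phi_x-\phi_y-A_{xy}/2$. The joint weight is $W=\exp[2\sum_eK_ec_e(\phi)c_e(\psi)]$. Define
\[
(f,f')=\frac{1}{Z(0)Z(A)}\int d\phi\,d\psi\;W\,f(\phi)\overline{f'(\psi)},
\]
with normalized angular measures. Expanding $W$ shows that $Z(0)Z(A)\,(f,f)$ is a power series in the $K_e$ whose coefficients are positive multiples of squared moduli. The form is therefore positive semidefinite, and
\begin{equation}
\frac{\partial F}{\partial K_e}
=\langle\cos(\theta_x-\theta_y)-\cos(\theta'_x-\theta'_y-A_{xy})\rangle
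=2(s_e,s_e)\ge0 .
\label{mono}
\end{equation}
The series also shows that $Z(0)Z(A)\,\partial F/\partial K_e$ is nondecreasing in every coupling. Raising the couplings from $K$ to $K'$ changes each $Z$ by a factor of at most $\exp\sum_l(K'_l-K_l)$. For the uniform twist, $F=\frac12\Upsilon\alpha^2+O(\alpha^4)$. Hence $\Upsilon\ge0$, and $D_e=\partial\Upsilon/\partial K_e$ obeys
\begin{equation}
0\le D_e(K)\le e^{2\sum_l(K'_l-K_l)}D_e(K')\qquad\text{if }K\le K'.
\label{harnack}
\end{equation}

For a lower bound on $D_e$, suppose all couplings are positive and fix a reference site $z$. Put $g_x=g(x,z)$ and $g'_x=\langle e^{i(\theta'_x-\theta'_z)}\rangle$, and choose $f'=e^{-i(\phi_x+\phi_y-2\phi_z)}$. Then $(f',f')\le1$ and
\[
2i\,(s_e,f')=e^{-iA_{xy}/2}g'_xg_y-e^{iA_{xy}/2}g_xg'_y .
\]
The Schwarz inequality and Eq.~(\ref{mono}) give
\begin{equation}
\frac{\partial F}{\partial K_e}\ge\frac12
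\left|e^{-iA_{xy}/2}g'_xg_y-e^{iA_{xy}/2}g_xg'_y\right|^2 .
\label{schwarz}
\end{equation}
For the uniform twist, $g'_x=g_x[1+i\alpha v_x+O(\alpha^2)]$ with $v_x$ real. On a bond along the twist axis, oriented so that $A_{xy}=\alpha$, Eq.~(\ref{schwarz}) yields $D_e\ge g_x^2g_y^2(1-v_x+v_y)^2$. The sum of $1-v_x+v_y$ over these $V$ bonds equals $V$, by periodicity. A second use of the Schwarz inequality gives
\begin{equation}
\sum_eD_e\ \ge\ V^2\Big/\sum_{xy\parallel\text{axis}}g_x^{-2}g_y^{-2}.
\label{network}
\end{equation}
This is a rotor counterpart of the Lebowitz-Pfister bound on the Ising surface tension~\cite{LP}. In a random medium it is not enough by itself, since a nonzero mean of $g$ does not exclude walls on which $g$ is extremely small.

The main step is to show that coherence is hard to destroy. Let $K$ and $K^*$ be two sets of couplings on our lattice, with values in $[\epsilon,\kappa+1]$. Suppose they differ only on bonds with both ends in a set $X$ of $k$ sites, and let $x\ne z$ belong to $X$. Compute $g^*$ with $K^*$ and $t$ with $K$. We claim that
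\begin{equation}
g^*(x,z)\,t(x,z)^2\le\tfrac32\,h\,(\ln h+2b)^2,\qquad h=6(\kappa+1)k .
\label{robust}
\end{equation}
If $g^*$ is of order one, then $t$ is at most of order $\sqrt k\ln k$. Changing one bond at a time would give only a bound of order $k$, which is too weak for our purpose.

To prove Eq.~(\ref{robust}), we bound the stiffness between $x$ and $z$ from both sides. With couplings $K^*$, the density of $\theta_z-\theta_x$ is $P(\alpha)\propto1+2\sum_{n\ge1}\gamma_n\cos n\alpha$. By (i) all $\gamma_n\ge0$, and $\gamma_1=g^*(x,z)$. Therefore
\begin{equation}
\Upsilon^*\equiv-(\ln P)''(0)=\frac{2\sum_nn^2\gamma_n}{1+2\sum_n\gamma_n}\ge\tfrac23\,g^*(x,z).
\label{lower}
\end{equation}
For the upper bound we use a slow rotation, as in the Mermin-Wagner argument~\cite{MW}, but slow in the distance $t$ of the {\it other} medium. Put $a_u=t(x,u)/t(x,z)$. For each $u\in X$ other than $x$, add to $K^*$ a bond $\lambda_u\cos(\theta_u-\theta_x-\alpha a_u)$. If only $\lambda_z\to\infty$, then $F$ tends to $\ln[P(0)/P(\alpha)]$. If all $\lambda_u\to\infty$, it tends to $\ln[Z_X(0)/Z_X(\alpha)]$, where $Z_X(\alpha)$ is the partition function with $\theta_u=\alpha a_u$ fixed on $X$. By Eq.~(\ref{mono}) the second limit is at least the first. Both are even in $\alpha$ and vanish at $\alpha=0$, so $\Upsilon^*\le-(\ln Z_X)''(0)$.

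Label the bonds leaving $X$ by $i$, with ends $u_i\in X$ and $w_i\notin X$. Let $\Gamma_{ij}=\langle\sin\theta_{w_i}\sin\theta_{w_j}\rangle$, with all phases in $X$ fixed at zero. Integration by parts under a common rotation of the free phases gives
\begin{equation}
\sum_jK_j\Gamma_{ij}=\langle\cos\theta_{w_i}\rangle\le1 .
\label{ward}
\end{equation}
The bonds leaving $X$ contribute $\sum_iK_ia_{u_i}^2\langle\cos\theta_{w_i}\rangle-\sum_{ij}K_iK_j\Gamma_{ij}a_{u_i}a_{u_j}$ to $-(\ln Z_X)''(0)$. Using Eq.~(\ref{ward}), we find
\begin{equation}
\Upsilon^*\le\sum_{uv\subset X}K^*_{uv}(a_u-a_v)^2
+\frac12\sum_{ij}K_iK_j\Gamma_{ij}(a_{u_i}-a_{u_j})^2 .
\label{upper}
\end{equation}
The fixed phases act as fields on the rest. By (ii), $\Gamma_{ij}$ is at most its value with those fields removed, which is half the correlation in the lattice with $X$ deleted. There $K$ and $K^*$ agree. Restoring $X$ with couplings $K$ and using (i) gives
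\[
0\le\Gamma_{ij}\le\tfrac12e^{-\Delta_{ij}},\qquad\Delta_{ij}=t(w_i,w_j).
\]
Equation~(\ref{tri}) gives $|t(x,u_i)-t(x,u_j)|\le\Delta_{ij}+2b$.

Now multiply Eq.~(\ref{upper}) by $t(x,z)^2$. The bonds inside $X$ have total coupling at most $h/2$ and contribute at most $hb^2/2$. The bonds leaving $X$ have total coupling at most $h$. By Eq.~(\ref{ward}), pairs with $\Delta_{ij}\le\ln h$ contribute at most $\frac12h(\ln h+2b)^2$. Since $\ln h>2$, the function $e^{-\Delta}(\Delta+2b)^2$ decreases for $\Delta>\ln h$. The remaining pairs therefore contribute at most $\frac14h^2e^{-\ln h}(\ln h+2b)^2$. The total is less than $h(\ln h+2b)^2$. Together with Eq.~(\ref{lower}), this proves Eq.~(\ref{robust}).

We now bring in the disorder. Consider an improved medium with couplings $K_e=\kappa J_e+\eta$, in which each $\xi_z$ is also cleared, independently, with probability $q$. Write ${\mathbb E}_q$ and ${\mathbb P}_q$ for its averages and probabilities, and $\rho_S(\kappa,\eta,q)$ for its superfluid density. We take $\eta=q=\epsilon$, with $0<\epsilon\le\frac12$ to be fixed below, and assume $n_0(\kappa)\ge\nu$ in the original medium.

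Call a displacement $z-x$ good if ${\mathbb E}\,g(x,z)\ge\nu/2$ in the original medium. At least $\nu V/2$ displacements are good. For a good nonzero displacement, let ${\cal G}$ be the set of configurations $\xi$ for which $g(x,z)\ge\nu/4$ at couplings $\kappa J_e+\epsilon$. By (i), ${\mathbb P}_0({\cal G})\ge\nu/4$, and clearing a variable never leads out of ${\cal G}$. Let $R(\xi)$ be the least number of variables that must be cleared to bring $\xi$ into ${\cal G}$. Clearing any one variable lowers $R$ by an amount between 0 and 1. For any function with this property, and $y=1-q$,
\begin{equation}
{\mathbb E}_q\,y^{-R}\le1/{\mathbb E}_0\,y^{R}.
\label{sprinkle}
\end{equation}
This is a form of the sprinkling inequality of percolation theory~\cite{ACCFR}, which we check by an induction of Maurey's type~\cite{maurey}. For one variable, let $\delta\in[0,1]$ be the drop in $R$ on clearing it, and put $\mu={\mathbb E}_0(1-y^\delta)$. Then
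\[
{\mathbb E}_q\,y^{-\delta}=1+{\mathbb E}_0\big[y^{1-\delta}(1-y^\delta)\big]\le1+\mu\le\frac1{1-\mu}=\frac1{{\mathbb E}_0\,y^\delta}.
\]
For many variables, define $y^{R_1}$ as the ${\mathbb E}_0$ average of $y^R$ over the first one. The ${\mathbb E}_q$ average of $y^{-R}$ over that variable is then at most $y^{-R_1}$. The function $R_1$ has the same property in the remaining variables, and iteration gives Eq.~(\ref{sprinkle}). Since $R=0$ on ${\cal G}$, Markov's inequality yields
\begin{equation}
{\mathbb P}_\epsilon(R\ge j)\le(4/\nu)(1-\epsilon)^j .
\label{Rtail}
\end{equation}

Clearing $R$ variables changes at most $rR$ bonds. We may thus apply Eq.~(\ref{robust}) with $K^*$ the repaired couplings, $g^*\ge\nu/4$ and $k\le2rR+2$. This gives $t(x,z)^2\le C_1(R+2)\ln^2(R+2)$. Here and below, numbered constants are positive and independent of $L$, $x$ and $z$. For $t_0\ge2$, the event $t(x,z)\ge t_0$ then forces $R+2\ge c_1t_0^2/\ln^2t_0$, and Eq.~(\ref{Rtail}) gives
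\begin{equation}
{\mathbb P}_\epsilon\big[t(x,z)\ge t_0\big]\le C_2\exp(-c_2t_0^2/\ln^2t_0).
\label{tail}
\end{equation}
Bounding negative moments through the distance to a set of good environments is a method familiar from directed polymers~\cite{CH}.

Equation~(\ref{tail}) extends to all pairs of sites. Join $x$ to $z$ by a shortest chain of steps, each a good displacement or a lattice bond, and let $\ell$ be its length. Translate the set of good displacements to every third point of the chain. These translates are disjoint, since otherwise the chain could be shortened. Each has at least $\nu V/2$ sites, so $\ell\le6/\nu$. By Eq.~(\ref{tri}), $t(x,z)\ge t_0$ requires one step to have $t\ge t_0/\ell$, and a lattice bond has $t\le b$. A union bound gives Eq.~(\ref{tail}) with new constants. The tail is lighter than any exponential, so all negative moments of $g$ are bounded. In particular,
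\[
{\mathbb E}_\epsilon\,g(x,z)^{-4}\le Y<\infty
\]
for all $L$, $x$ and $z$. By (i) this remains true for $\eta\ge\epsilon$. The Jensen and Schwarz inequalities applied to Eq.~(\ref{network}) now give $\partial\rho_S/\partial\eta\ge1/Y$ for $\eta\ge\epsilon$. Since $\rho_S\ge0$,
\begin{equation}
\rho_S(\kappa,2\epsilon,\epsilon)\ge\epsilon/Y .
\label{aux}
\end{equation}

It remains to remove the improvement. We do so by comparing derivatives, in the manner of Aizenman and Grimmett~\cite{AG}. Related comparisons for XY correlations are given in Ref.~\cite{pei}. Let the coupling strength be at most $\kappa'$, with $\eta\ge0$ and $q\le\frac12$. Denote by $\xi^e$ the configuration with ${\cal N}_e$ cleared. This raises at most $r^2$ couplings, each by at most $\kappa'$. By Eq.~(\ref{harnack}),
\begin{equation}
D_e(K'')\le e^{2\kappa'r^2}D_e(K(\xi^e))\quad\text{if }K(\xi)\le K''\le K(\xi^e).
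\label{local}
\end{equation}
The event that ${\cal N}_e$ is already clear has probability at least $p^r$ and is independent of $\xi^e$. On this event $\xi=\xi^e$ and $J_e=1$. Hence
\[
{\mathbb E}_qD_e(K(\xi^e))\le p^{-r}\,{\mathbb E}_q[J_eD_e(K(\xi))].
\]
Now $V\partial_\eta\rho_S=\sum_e{\mathbb E}_qD_e$ and $V\partial_\kappa\rho_S=\sum_e{\mathbb E}_q[J_eD_e]$. Also, $V(1-q)\,\partial_q\rho_S$ is the sum over sites $w$ of the mean gain in $\Upsilon$ on clearing $w$. By integration along a straight line in $K$ and Eq.~(\ref{local}), that gain is at most $\kappa'e^{2\kappa'r^2}\sum_{e:\,w\in{\cal N}_e}D_e(K(\xi^e))$. With $C_0=p^{-r}e^{2\kappa'r^2}$, we obtain
\begin{equation}
\partial_\eta\rho_S\le C_0\,\partial_\kappa\rho_S,\qquad
\partial_q\rho_S\le2\kappa'rC_0\,\partial_\kappa\rho_S .
\label{compare}
\end{equation}
Choose
\[
\epsilon=\min\left\{\frac12,\ \frac{\kappa'-\kappa}{2C_0(1+\kappa'r)}\right\}.
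\]
By Eq.~(\ref{compare}), $\rho_S$ does not increase along the straight line from $(\kappa',0,0)$ to $(\kappa,2\epsilon,\epsilon)$. Equation~(\ref{aux}) then gives $\rho_S(\kappa')\ge\epsilon/Y$. This proves Eq.~(\ref{main}) for $U=0$.

For $U>0$ we use the Trotter formula. Each site becomes a ring of $M$ classical rotors with coupling $MT/U$ along the ring. Each bond $e$ becomes $M$ equal-time bonds with coupling $K_e/M$. At fixed $L$, the equal-time correlations, $F$, and the derivatives of $F$ converge to those of Eq.~(\ref{H}) as $M\to\infty$. Facts (i) and (ii) and Eqs.~(\ref{tri}), (\ref{mono}) and (\ref{schwarz}) hold on this graph. The quantity $D_e$ is the average over time slices of the derivatives with respect to single bonds. The exponent in Eq.~(\ref{harnack}) is unchanged, because the $M$ couplings add up to $K_e$. Equation~(\ref{network}) follows by applying Eq.~(\ref{schwarz}) in each slice, with the reference site in that slice.

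In the proof of Eq.~(\ref{robust}), we take $x$, $z$ and the distances defining $a_u$ in one slice, and pin the whole ring of each $u\in X$ at $\alpha a_u$. The ring bonds in $X$ then contribute nothing to Eq.~(\ref{upper}), and the bounds $h/2$ and $h$ on the total couplings are unchanged. We only need to enlarge $b$ so that it bounds $t$ between any two rotors on neighboring rings, uniformly for large $M$. On one ring the correlation is at least $[I_1(MT/U)/I_0(MT/U)]^M\to e^{-U/2T}$. Between neighboring rings at equal times it is at least that of an isolated pair with coupling $\epsilon$, which has a positive limit. Equation~(\ref{tri}) then supplies $b$, depending only on $\epsilon$ and $U/T$. Thus the monotonicity of $g$ and Eqs.~(\ref{tri}), (\ref{harnack}), (\ref{network}) and (\ref{robust}) survive the limit $M\to\infty$. The disorder argument used nothing else, so Eq.~(\ref{main}) holds for all $U\ge0$.

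We can now say what kind of condensate may exist above $T_c$. For $U=0$, let $T_{\rm BEC}$ and $T_c$ be the suprema of the temperatures at which $n_0$ and $\rho_S$, respectively, do not tend to zero as $L\to\infty$. Equation~(\ref{main}) gives
\begin{equation}
T_{\rm BEC}\le T_c .
\end{equation}
For $U>0$, at each $T>0$, the critical $E_J$ for superflow is no larger than that for condensation. The statement is not empty: for weak site or bond dilution at $U=0$, Ref.~\cite{pei} and the infrared bound~\cite{FSS} give $T_{\rm BEC}>0$.

The conclusion does not depend on the shape of the condensate orbital. Let $N_0$ be the largest eigenvalue of the matrix $g(x,y)$, again for $U=0$. Since $0\le g\le1$, we have $N_0^2\le\sum g^2\le\sum g$, so ${\mathbb E}N_0/V\le\sqrt{n_0}$. This tends to zero for every $T>T_c$. On the other hand, take $T_\lambda$ to be the temperature below which $\sum_yg(0,y)$ diverges in the infinite lattice without glass. As in Griffiths' argument~\cite{griffiths}, a large sample contains a clear cube of any fixed size with probability tending to one. By (i), $N_0$ is at least the mean row sum of $g$ in that cube taken alone, and below $T_\lambda$ this grows without bound with the size of the cube. Therefore
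\begin{equation}
N_0\to\infty\quad\text{and}\quad N_0/V\to0\qquad(T_c<T<T_\lambda),
\end{equation}
in probability as $L\to\infty$. Some orbitals are arbitrarily highly occupied, but none holds a finite fraction of the particles.

Of the two kinds of condensate left open by the Vycor measurements~\cite{glyde}, the model thus permits only the localized one. If the p-r peak above $T_c$ does signal BEC, it signals local coherence. Our result has limits. It concerns the lattice model (\ref{H}) at $T>0$, not continuum helium, and it does not test the link between the p-r peak and BEC. The bound is on the disorder average of $\rho_S$, and the constant $c$ is too small to compare with experiment. We have not proved the converse inequality $T_c\le T_{\rm BEC}$, which fails in two dimensions. Finally, the independence of distant parts of the glass enters in Eqs.~(\ref{sprinkle}) and (\ref{compare}). An extended condensate without superflow should therefore be sought in media with long-range structure, such as the layered systems of Ref.~\cite{layered}.

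\end{document}
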